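\documentclass{amsart}

\usepackage{amssymb, amsthm, enumerate, hyperref}

\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fhat}{\hat{f}}
\newcommand{\ftilde}{\tilde{f}}
\newcommand{\kt}{\tilde{\kappa}}
\newcommand{\Mlog}{M_{\mathrm{log}}}
\newcommand{\rsg}{\rho_{\mathrm{sg}}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cl}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Exact rates of decay]{Exact rates of decay in the quantified Ingham--Karamata theorem and for bounded $C_0$-semigroups}
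\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a vector-valued function on the half-line with a bounded derivative of order $m$. Suppose that its Laplace transform extends to a region described by a non-decreasing function $M$, where its growth is controlled by a non-decreasing function $K$. We determine the worst possible rate of decay of $f$, up to multiplicative constants, for every pair $M,K$. No growth or regularity condition is imposed beyond continuity, and a logarithmic singularity at zero is allowed. This sharpens theorems of Stahn and Debruyne and closes the gaps between the known upper and lower bounds. We also determine the exact rate for bounded $C_0$-semigroups on Banach spaces. In particular, the Batty--Duyckaerts estimate fails with the constant $c=1$, which answers a question of Stahn.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

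A quantified Tauberian theorem turns two pieces of information on a Laplace transform, how far it continues beyond the imaginary axis and how large it becomes there, into a rate of decay. Much of the recent interest in such theorems comes from $C_0$-semigroups and the energy of waves, see \cite{BaDu08,BoTo10,BaBoTo16,ChSe16}. The classical theory is described in \cite{Ko04}.

Let $M,K:\R_+\to(0,\infty)$ be continuous and non-decreasing, and put
\[
 \Omega_M=\Big\{z\in\C;\ -\frac{1}{M(\abs{\Im z})}<\Re z\leq 0\Big\}.
\]
We consider functions $f$ on $\R_+$, with values in a Banach space, such that $f^{(m)}$ is bounded and the Laplace transform $\fhat$ extends to $\Omega_M$ with $\norm{z\fhat(z)}\leq CK(\abs{\Im z})$. Generalizing the work of Batty and Duyckaerts \cite{BaDu08}, Stahn \cite[Theorem 2.1]{St17} proved that
\begin{equation}\label{eq:stahn}
 \norm{f(t)}=O\big(M_{K_{m,\log}}\inv(t)^{-m}\big),\qquad M_{K_{m,\log}}(s)=M(s)\log\big(s^m\log(s)K(s)\big)
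\end{equation}
(the second formula is meant for large $s$), provided that
\begin{equation}\label{eq:stahn_cond}
 K(s)=O\big(\exp\exp\big((sM(s))^{1-\varepsilon}\big)\big)\quad\text{for some }\varepsilon>0.
\end{equation}
If $K$ has positive increase, he could use $M_{K_m}(s)=M(s)\log(s^mK(s))$ instead. His theorem also admits a logarithmic singularity of $\fhat$ at zero. Lower bounds for various classes of $M$ and $K$ were found by Borichev and Tomilov \cite{BoTo10}, by Stahn \cite{St17}, and by Debruyne and Seifert \cite{DeSe19a,DeSe19b}.

The strongest result known to us is due to Debruyne \cite[Theorem 1.3]{De24}. It concerns $m=1$ and needs only a one-sided Tauberian condition. He removes (\ref{eq:stahn_cond}) at the price of replacing $t$ by $ct$, $c<1$, in (\ref{eq:stahn}). Under a regularity condition he obtains $c=1$, and in some further cases he reaches the rate $1/M_{K_1}\inv(t)$. He also shows that this last rate cannot be improved if
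\begin{equation}\label{eq:deb_cond}
 K(s)\leq\exp\exp(CsM(s))\quad\text{for some $C$ and all large $s$}.
\end{equation}
Three questions remain. Is $c=1$ always admissible? Where between $M_{K_m}$ and $M_{K_{m,\log}}$ does the truth lie? And what happens if (\ref{eq:deb_cond}) fails?

We answer all three by one formula. For all $M$, $K$ and $m$, the worst rate of decay is, up to constant factors,
\begin{equation}\label{eq:rho}
 \rho_m(t)=\int_1^\infty\min\Big\{y^{-m},\ K(y)\exp\Big(-\frac{t}{M(y)}\big(1+e^{-yM(y)}\big)\Big)\Big\}\frac{dy}{y}.
\end{equation}
The upper bound is Theorem \ref{thm:main} and the lower bound is Theorem \ref{thm:opt}. It follows that (\ref{eq:stahn}) holds without any hypothesis on $M$ and $K$, and that the true rate can lie strictly between the two classical ones. If (\ref{eq:deb_cond}) fails, it can even be faster than both along a sequence of times.

Formula (\ref{eq:rho}) says that every dyadic range of frequencies contributes separately, and as much as the two hypotheses on $f$ permit. The term $e^{-yM(y)}$ comes from harmonic measure. The function $e^{tz}\fhat(z)$ is exponentially small near the negative real axis, and a part of this smallness reaches the height $y$ through a channel of width $1/M(y)$. We use this effect in place of the fudge factors of \cite{St17} and the sequences of test functions of \cite{De24}. The lower bound comes from explicit band-limited wave packets.

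The same packets settle the corresponding problem for semigroups. The following is a special case of Theorems \ref{thm:sg} and \ref{thm:opt_sg}.

\begin{thm}\label{thm:BD}
Let $M:\R_+\to(0,\infty)$ be continuous and non-decreasing. If $A$ generates a bounded $C_0$-semigroup $T$ and $\norm{(is-A)\inv}\leq M(\abs{s})$ for all $s\in\R$, then
\[
 \norm{T(t)A\inv}\leq C\int_1^\infty\min\Big\{\frac1y,\ \sqrt{M(y)(M(y)+t)}\,e^{-t/M(y)}\Big\}\frac{dy}{y},\qquad t\geq0.
\]
For every $M$ there is such a semigroup, consisting of contractions on a reflexive space, for which the reverse inequality holds for all $t\geq0$ with another positive constant.
\end{thm}

In this situation Stahn \cite[Theorem 1.1]{St17} proved the bound $O(1/\Mlog\inv(ct))$ for every $c<1$, where $\Mlog(s)=M(s)\log(e\vee sM(s))$, and he asked whether $c=1$ is admissible. It is not. For $M\equiv1$ we have $1/\Mlog\inv(t)=e^{-t}$, whereas the integral above is of order $t^{3/2}e^{-t}$.

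Section \ref{sec:main} contains the Tauberian theorem and Section \ref{sec:sg} the upper bound for semigroups. The matching lower bounds are proved in Section \ref{sec:opt}. We do not treat the other types of boundary behaviour studied in \cite{De24}, nor the $L^p$-rates of \cite{BaBoTo16,St17}, nor semigroups on Hilbert spaces, for which see \cite{BoTo10,RoSeSt19}.

\textbf{Notation:} We write $\R_+=[0,\infty)$, $\R_-=-\R_+$, $\C_+=\{\Re z>0\}$, $D_M=\Omega_M\cup\C_+$, $B_r=\{\abs{z}<r\}$, $a\vee b=\max\{a,b\}$ and $a_+=a\vee0$. As in \cite{St17}, $M_K(s)=M(s)\log(e\vee K(s))$, $K_m(s)=s^mK(s)$ and $K_{m,\log}(s)=s^m\log(e\vee s)K(s)$. Unless stated otherwise, the positive constants $C,c$ and the threshold implicit in ``large $t$'' depend only on $m$, $M$ and $K$. We write $a\approx b$ if $cb\leq a\leq Cb$.

\section{The main result}\label{sec:main}

Fix an integer $m\geq1$ and continuous non-decreasing functions $M,K:\R_+\to(0,\infty)$. Let $X$ be a complex Banach space. We call the Laplace transform of $f:\R_+\to X$ \emph{admissible} if it converges on $\C_+$, extends analytically to $D_M$ and continuously to $\cl{D_M}$, and satisfies
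\[
 [\fhat]=\sup_{z\in\Omega_M}\frac{(1+\abs{z})\norm{\fhat(z)}}{K(\abs{\Im z})}<\infty .
\]
Let $\F_m(X)$ be the space of all $f$ with bounded weak derivative $f^{(m)}$ and admissible Laplace transform, normed by
\[
 \norm{f}_{\F}=\sum_{j<m}\norm{f^{(j)}(0)}+\norm{f^{(m)}}_\infty+[\fhat].
\]

\begin{thm}\label{thm:main}
Let $\rho_m$ be given by (\ref{eq:rho}).
\begin{enumerate}[(i)]
\item There is a constant $C$ such that $\norm{f(t)}\leq C\norm{f}_\F\,\rho_m(t)$ for all $f\in\F_m(X)$ and $t\geq0$.
\item Let $f:\R_+\to\R$ have an admissible Laplace transform, and let $f(s)+as$ be non-decreasing for some $a>0$. Then $f(t)=O(\rho_1(t))$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:log}
Let $f:\R_+\to X$ have a bounded weak derivative of order $m$. Suppose that $\fhat$ extends analytically to $D_M\setminus\R_-$ and continuously to $\cl{D_M}\setminus\R_-$, and that $\norm{z\fhat(z)}=O(K(\abs{\Im z}))$ as $\abs{z}\to\infty$ in $\Omega_M$. Suppose also that $\fhat(z)-\ftilde(z)\log z$ extends analytically to $B_r$, where $r>1/M(0)$ and $\ftilde:B_r\to X$ is analytic. Let $n\geq1$ and let $\ftilde_{n-1}$ be the Taylor polynomial of $\ftilde$ of order $n-1$. Then there is $C_f>0$ such that
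\[
 \Big\|f(t)+\ftilde_{n-1}\Big(\frac{d}{dt}\Big)t\inv\Big\|\leq\sup_{-r<x<0}\frac{\norm{\ftilde^{(n)}(x)}}{t^{n+1}}+C_f\,\rho_m(t),\qquad t\geq1 .
\]
\end{cor}

The condition on $r$ says that the disc covers the slit in $\cl{\Omega_M}$. If it does not, one first enlarges $M$. (In \cite{St17} the condition is printed as $r\geq M(0)$, apparently for $r\geq1/M(0)$.)

Throughout the paper we abbreviate
\begin{gather*}
 L(y)=\frac{t}{M(y)},\qquad N(y)=yM(y),\\
 w_t(y)=K(y)e^{-L(y)},\qquad W_t(y)=w_t(y)\exp\big(-L(y)e^{-N(y)}\big).
\end{gather*}
Both $w_t$ and $W_t$ are non-decreasing in $y$, and $\rho_m(t)=I_m(W_t)$, where
\[
 I_m(V)=\int_1^\infty\min\{V(y),y^{-m}\}\frac{dy}{y}.
\]
The function $\rho_m$ is positive and decreases to zero.

\begin{rem}\label{rem:compare}
For every $Y\geq1$ we have $\rho_m(t)\leq Y^{-m}+e^{-t/M(Y)}\int_1^YK(y)\,dy/y$. The choice $Y=M_{K_{m,\log}}\inv(t)$ gives (\ref{eq:stahn}) for all $M$ and $K$. If $K$ has positive increase, then $\int_1^YK(y)\,dy/y\leq CK(Y)$, and we get the rate $M_{K_m}\inv(t)^{-m}$.

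Conversely, $\rho_m(t)\geq c\,M_{K_m}\inv(c_1t)^{-m}$ for every $c_1>1$ and large $t$, because $1+e^{-N(y)}\to1$. Under (\ref{eq:deb_cond}) this also holds with $c_1=1$. Indeed, for $Y=M_{K_m}\inv(t)$ we then have $L(Y)\leq e^{C_1N(Y)}$ with some $C_1\geq1$, so that $W_t(C_1Y)\geq Y^{-m}/e$.
\end{rem}

Here are some examples with $m=1$ and $M\equiv1$.
\begin{itemize}
\item[(a)] For $K\equiv1$ we have $\rho_1(t)\approx te^{-t}$. Thus the factor $\log s$ in (\ref{eq:stahn}) cannot be omitted in general.
\item[(b)] For $K(s)=\exp\sqrt{\log(e\vee s)}$ and $Y=M_{K_1}\inv(t)$ we have $\rho_1(t)\approx\sqrt t/Y$. The previously known bounds from below and above are $1/Y$ and $1/M_{K_{1,\log}}\inv(t)\approx t/Y$.
\item[(c)] For $K(s)=\exp\exp(s^2)$, which violates (\ref{eq:deb_cond}), we have $\rho_1(t)\approx(\log t)^{-1/2}$.
\item[(d)] Let $2\leq\omega_n\uparrow\infty$, $y_1\geq1$, $y_{n+1}\geq\omega_ny_n+2$ and $t_n=\exp(\omega_ny_n)$. Let $K=e^{t_n}$ on $[y_n,y_{n+1}-1]$. Then $W_{t_n}(y)\leq\exp(-\sqrt{t_n})$ for $y\leq\omega_ny_n/2$, and $W_{t_n}(y)\geq1/e$ for $y\geq\omega_ny_n$. Hence $\rho_1(t_n)\approx1/(\omega_ny_n)$, while $1/M_{K_1}\inv(t_n)\geq1/y_n$.
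\end{itemize}
Example (d) shows that the term $e^{-yM(y)}$ in (\ref{eq:rho}) is needed. It also shows that Debruyne's optimality statement is false without (\ref{eq:deb_cond}), however slowly $\omega_n$ grows.

We first collect the properties of $I_m$ which we shall use.

\begin{lem}\label{lem:I}
Let $V:[1,\infty)\to(0,\infty)$ be continuous and non-decreasing with $V(1)\leq1$. Define $R\geq1$ by $R^mV(R)=1$.
\begin{enumerate}[(a)]
\item If $Y_0,\dots,Y_n\in[1,R]$ and $Y_j=2Y_{j-1}$, then $\sum_jV(Y_j)\leq CI_m(V)$. In particular $R^{-m}\leq CI_m(V)$.
\item If $S\geq1$ and $V(S)\leq S^{-2m}$, then $S\leq R$, $V(S)\log S\leq I_m(V)$, and
\[
 I_m(V)\leq2\int_S^\infty\min\{V(y),y^{-m}\}\frac{dy}{y}\leq4\sum_{Y\in\Y}V(Y),
\]
where $\Y=\{2^{-j}R;\ j=0,1,\dots\}\cap[S,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $\min\{V(y),y^{-m}\}\geq2^{-m}V(Y_j)$ on $[Y_j,2Y_j]$. In (b), the minimum is at most $V(S)$ on $[1,S]$ and at least $V(S)$ on $[S,S^2]$. This gives all assertions but the last inequality. That one follows from $\int_R^\infty y^{-m-1}dy\leq V(R)$ and $\int_{S\vee(Y/2)}^YV(y)\,dy/y\leq V(Y)$.
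\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In (i) we may assume by the Hahn--Banach theorem that $X=\C$, and also that $\norm{f}_\F\leq1$. In (ii) we put $m=1$ and let the constants depend on $f$. It suffices to show that $\abs{f}\leq C$ and that $\abs{f(t)}\leq C\rho_m(t)$ for large $t$.

Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The Laplace transform of $\chi(s)\sum_{j<m}f^{(j)}(0)s^j/j!$ is entire, and is bounded by $C/(1+\abs{z})$ on $\Omega_M$. We subtract this function from $f$ and extend the result by zero to $\R$. Now $\abs{f^{(m)}}\leq C$ on $\R$ in case (i), and $f(s)+Cs$ is non-decreasing on $\R$ in case (ii). In both cases $f$ grows at most polynomially. In case (ii) this follows from
\[
 0\leq\frac se\,(f(s)+Cs)\leq\int_s^\infty(f(u)+Cu)e^{-u/s}du\leq\fhat(1/s)+Cs^2,\qquad s\geq1 .
\]

\textit{Step 1: removing the high frequencies.} Let $\varphi$ be a Schwartz function for which $\kappa(y)=\int\varphi(s)e^{isy}ds$ has compact support. Parseval's formula, applied to $e^{-\varepsilon s}f(s)$ with $\varepsilon\downarrow0$, gives
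\begin{equation}\label{eq:parseval}
 \int_\R f(t+s)\varphi(s)\,ds=\frac1{2\pi}\int_\R e^{ity}\fhat(iy)\kappa(y)\,dy .
\end{equation}
Fix an even function $k\in C_c^\infty((-1,1))$ such that $k\geq0$, $\int k=1$ and $h(s)=\int k(\eta)e^{-is\eta}d\eta\geq0$. A suitable self-convolution will do. Put
\[
 \Phi(z)=\int_\R e^{t(z+i\eta)}\fhat(z+i\eta)k(\eta)\,d\eta .
\]
For $Y\geq1$ this function is continuous on the rectangle below, analytic inside, and satisfies
\begin{equation}\label{eq:Phi}
 \abs{\Phi(x+iy)}\leq\frac{CK(Y)e^{tx}}{1+\abs{y}}\qquad\text{for }-\frac1{M(Y)}\leq x\leq0,\ \abs{y}\leq Y-1 .
\end{equation}
With $\varphi_r(s)=r\varphi(rs)$, formula (\ref{eq:parseval}) yields
\begin{gather}
 \int_\R f(t+s)h(s)\varphi_r(s)\,ds=\frac1{2\pi}\int_\R\Phi(iy)\kappa(y/r)\,dy,\label{eq:smooth}\\
 \Phi(iy)=\int_\R f(t+s)h(s)e^{-isy}ds.\label{eq:axis}
\end{gather}
We claim that for some $r_0$ and all $r\geq r_0$, $t\geq0$,
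\begin{equation}\label{eq:jackson}
 \abs{f(t)}\leq Cr^{-m}+C\max_\kappa\Big|\int_\R\Phi(iy)\kappa(y/r)\,dy\Big|,
\end{equation}
where $\kappa$ runs over at most two fixed functions in $C_c^\infty((-1,1))$.

In case (i) take $\kappa=1$ on $[-\frac12,\frac12]$ and $r_0=4$. The transform $\kappa(\cdot/r)*k$ of $h\varphi_r$ equals $1$ near $0$. So $h\varphi_r$ has integral $1$ and all its higher moments vanish. By Taylor's formula the left side of (\ref{eq:smooth}) differs from $f(t)$ by at most $C\int\abs{s}^m\abs{\varphi_r(s)}ds=Cr^{-m}$.

In case (ii) we use a device of Debruyne \cite{De24} and choose $\varphi$ with $\int\varphi=1$ and $s\varphi(s)\geq0$. For instance, take a multiple of $s\psi(s-1)^2$, where $\psi\neq0$ is a real even Schwartz function with spectrum in $(-\frac12,\frac12)$. Then $(f(t+s)-f(t))\varphi_r(s)\geq-C\abs{s\varphi_r(s)}$. Multiply by $h$ and integrate. Since $\int h\varphi_r\to1$ as $r\to\infty$, this bounds $f(t)$ from above by the right side of (\ref{eq:jackson}). The function $\varphi(-s)$ gives the bound for $-f(t)$.

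Taking $r=r_0$ in (\ref{eq:jackson}) and using (\ref{eq:Phi}), we see that $\abs{f}\leq C$. Therefore (\ref{eq:axis}) gives
\begin{equation}\label{eq:axisbound}
 \abs{\Phi(iy)}\leq C,\qquad y\in\R .
\end{equation}

\textit{Step 2: a harmonic majorant.} The next lemma is the key point of the proof.

\begin{lem}\label{lem:barrier}
Let $Y\geq2$, $L=L(Y)$ and $N=N(Y)\geq10$. Let $-L/2\leq a\leq Le^{-N}$ and $w_t(Y)\leq e^a$. Then
\[
 \Big|\Phi\Big(-\frac{\xi}{M(Y)}+iy\Big)\Big|\leq C\exp\big(a\xi-Le^{-N/2}\sin\pi\xi\big)\quad\text{for }0\leq\xi\leq1,\ \abs{y}\leq\frac{Y}{20}.
\]
\end{lem}

\begin{proof}
We treat $y\geq0$, the other half being symmetric. Write $\mu=M(Y)$ and $z=-\xi/\mu+iy$. On the rectangle $0\leq\xi\leq1$, $0\leq y\leq Y-1$ consider the subharmonic function $u=\log(\abs{\Phi}/C_0)-a\xi$, where $C_0$ is a large constant.

Since $K(Y)\leq e^{a+L}$, (\ref{eq:Phi}) gives $u\leq(a+L)(1-\xi)\leq2L(1-\xi)$ everywhere. Together with (\ref{eq:axisbound}), this shows that $u\leq0$ on both vertical sides and $u\leq2L$ on the top. On the bottom we apply (\ref{eq:Phi}) with $1$ in place of $Y$ and get
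\[
 u\leq-(L+a)\xi\leq-\frac{L}{2\pi}\sin\pi\xi .
\]
The function
\[
 \omega=\frac2\pi\arctan\frac{\sin\pi\xi}{\sinh\pi\mu(Y-1-y)}
\]
is bounded, non-negative and harmonic in $z$. It equals $1$ on the top and $0$ on the vertical sides. The maximum principle, in which the two upper corners may be ignored because $u$ is bounded above, now gives
\[
 u\leq3L\omega-\frac{L}{2\pi}e^{-\pi\mu y}\sin\pi\xi .
\]
For $y\leq Y/20$ we have $\pi\mu(Y-1-y)\geq N$ and $\pi\mu y\leq N/6$. Hence
\[
 u\leq L\Big(6e^{-N}-\frac{1}{2\pi}e^{-N/6}\Big)\sin\pi\xi\leq-Le^{-N/2}\sin\pi\xi .\qedhere
\]
\end{proof}

\textit{Step 3: moving the contour.} Extend $\kappa(y/r)$ to the plane by
\begin{equation}\label{eq:kt}
 \kt(x+iy)=\sum_{j=0}^m\frac{\kappa^{(j)}(y/r)}{j!}\Big(-\frac{ix}{r}\Big)^j.
\end{equation}
Then $\abs{\bar\partial\kt}\leq C\abs{x}^mr^{-m-1}\abs{\kappa^{(m+1)}(y/r)}$. Given a step function $d:[0,r]\to(0,1/M(0)]$, let $U$ be the closure of $\{-d(\abs{y})\leq x\leq0,\ \abs{y}\leq r\}$. Let $\gamma$ be the left boundary of $U$, a staircase made of vertical and horizontal segments. Suppose that $\Phi$ is continuous on $U$ and analytic inside, and that $\abs{\Phi}\leq C$ on $U$. Green's formula for $\Phi\kt$ and (\ref{eq:jackson}) then give
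\begin{equation}\label{eq:green}
 \abs{f(t)}\leq Cr^{-m}+C\int_\gamma\abs{\Phi(z)}\,\abs{dz}.
\end{equation}

Let $t$ be large and define $R$ and $S$ by
\begin{equation}\label{eq:RS}
 R^mW_t(R)=1,\qquad L(S)=e^{N(S)}.
\end{equation}
Both tend to infinity with $t$. Note that $L(Y)e^{-N(Y)}$ decreases in $Y$, and that $N(Y)\geq M(0)Y$. For $1\leq Y\leq R$ we have $W_t(Y)\leq1$. So Lemma \ref{lem:barrier} applies with $a=L(Y)e^{-N(Y)}$ whenever $\min\{R,S\}\leq Y\leq R$.

\textit{Case 1: $R\leq S$.} Take $r=R/20$ and $d\equiv1/(2M(R))$. We apply the lemma with $Y=R$, where $L\geq e^N$. For $0\leq\xi\leq\frac12$ we have $\sin\pi\xi\geq2\xi$, so
\[
 Le^{-N}\xi-Le^{-N/2}\sin\pi\xi\leq-\xi Le^{-N/2}\leq-\xi e^{N/2}.
\]
Thus $\abs{\Phi}\leq C$ on $U$, and $\int_\gamma\abs{\Phi}\abs{dz}\leq CR\exp(-\frac12e^{N/2})\leq CR^{-m}$. By (\ref{eq:green}) and Lemma \ref{lem:I}(a), $\abs{f(t)}\leq C\rho_m(t)$.

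\textit{Case 2: $S<R$.} Let $Y_j=2^jS$ for $0\leq j\leq n$, where $Y_n\leq R<2Y_n$. Take $r=Y_n/20$ and
\[
 d=\frac{\theta}{M(S)}\ \text{ on }\Big[0,\frac S{20}\Big],\qquad d=\frac1{M(Y_j)}\ \text{ on }\Big(\frac{Y_{j-1}}{20},\frac{Y_j}{20}\Big],\quad1\leq j\leq n .
\]
Here $\theta=1$ if $w_t(S)\leq S^{-2m}$, and $\theta=\frac12$ otherwise. Since $L(Y_j)e^{-N(Y_j)}\leq1$, Lemma \ref{lem:barrier} with $Y=Y_j$ shows that $\abs{\Phi}\leq C$ on $U$. For the same reason $w_t(Y_j)\leq eW_t(Y_j)$, so by Lemma \ref{lem:I}(a)
\begin{equation}\label{eq:sumw}
 r^{-m}+\sum_{j=0}^nw_t(Y_j)\leq C\rho_m(t).
\end{equation}

For $j\geq1$, the vertical segments at $x=-1/M(Y_j)$ contribute at most $Cw_t(Y_j)$ to (\ref{eq:green}), by (\ref{eq:Phi}) with $Y=Y_j$. So do the horizontal segments $\abs{y}=Y_{j-1}/20$, $-1/M(Y_{j-1})\leq x\leq-1/M(Y_j)$, by (\ref{eq:Phi}) with $Y=Y_{j-1}$.

If $\theta=1$, only the central vertical segment remains. By (\ref{eq:Phi}) and Lemma \ref{lem:I}(b) it contributes at most $Cw_t(S)\log S\leq C\rho_m(t)$.

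If $\theta=\frac12$, write $x=-\xi/M(S)$. The rest of $\gamma$ lies in the union of the segment $\xi=\frac12$, $\abs{y}\leq S/20$ and the two segments $\frac12\leq\xi\leq1$, $\abs{y}=S/20$. We apply Lemma \ref{lem:barrier} with $Y=S$ and $a=\log w_t(S)\in[-2m\log S,1]$. This is allowed because $L=e^N$ and $S$ is large. For $\frac12\leq\xi\leq1$ we have $\sin\pi\xi\geq2(1-\xi)$, and therefore
\[
 a\xi-e^{N/2}\sin\pi\xi\leq a+(1-\xi)\big(2m\log S-2e^{N/2}\big)\leq a-(1-\xi)e^{N/2}.
\]
So the three segments contribute at most $Cw_t(S)\big(1+S\exp(-\frac12e^{N/2})\big)\leq Cw_t(S)$.

For both values of $\theta$, (\ref{eq:green}) and (\ref{eq:sumw}) give $\abs{f(t)}\leq C\rho_m(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Fix $\delta\in(1/M(0),r)$ and put $f_0(t)=-\int_0^\delta e^{-xt}\ftilde(-x)\,dx$. All derivatives of $f_0$ are bounded. The transform $\hat f_0(z)=-\int_0^\delta\ftilde(-x)(z+x)\inv dx$ is analytic off $[-\delta,0]$ and is $O(1/\abs{z})$ at infinity. In $B_r\setminus\R_-$ it equals
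\[
 \ftilde(z)\big(\log z-\log(z+\delta)\big)+\int_0^\delta\frac{\ftilde(z)-\ftilde(-x)}{z+x}\,dx,
\]
and the last integral is analytic in $B_r$. Hence $\fhat-\hat f_0$ extends analytically to $B_\delta$, and $f-f_0\in\F_m(X)$. By Theorem \ref{thm:main}, $f(t)-f_0(t)=O(\rho_m(t))$.

We have $\int_0^\infty e^{-xt}\ftilde_{n-1}(-x)\,dx=\ftilde_{n-1}(d/dt)\,t\inv$. Taylor's formula therefore gives, for $t\geq1$,
\[
 \Big\|f_0(t)+\ftilde_{n-1}\Big(\frac d{dt}\Big)t\inv\Big\|\leq\sup_{-\delta<x<0}\frac{\norm{\ftilde^{(n)}(x)}}{t^{n+1}}+O(e^{-\delta t}).
\]
Finally $e^{-\delta t}=O(\rho_m(t))$, since $W_t(y)\geq K(0)e^{-\delta t}$ for all $y$ beyond a fixed bound.
\end{proof}

\section{Decay of \texorpdfstring{$C_0$}{C0}-semigroups}\label{sec:sg}

From now on, in statements on semigroups, we also allow $M\equiv\infty$. In that case $1/M=0$, $\cl{\Omega_M}=i\R$ and $w_t=W_t=K$. We consider generators $A$ for which $\cl{\Omega_M}$ lies in the resolvent set and
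\begin{equation}\label{eq:res}
 \norm{(z-A)\inv}\leq K(\abs{\Im z}),\qquad z\in\cl{\Omega_M}.
\end{equation}
A bound for the resolvent is also a bound for its powers, and this improves the rate at those frequencies where $K(y)<t$. To express the gain, let $g(v)=(1+v)^{1/2}e^{-v}$, which is decreasing on $\R_+$, and put
\[
 V_t(y)=W_t(y)\,g\big(t/K(y)\big),\qquad\rsg(t)=I_1(V_t).
\]

\begin{thm}\label{thm:sg}
Let $A$ generate a bounded $C_0$-semigroup $T$ on a Banach space and satisfy (\ref{eq:res}). Then $\norm{T(t)A\inv}\leq C\rsg(t)$ for all $t\geq0$, where $C$ depends only on $M$, $K$ and $\sup_s\norm{T(s)}$.
\end{thm}

For $M\equiv\infty$ we have $V_t=\sqrt{K(K+t)}\,e^{-t/K}$. This is the case stated in Theorem \ref{thm:BD}, where $K$ is called $M$. The square root has the same origin as the growth $O(\sqrt n)$ of the powers of an operator under the iterated Kreiss condition, see \cite{LuNe91}.

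\begin{proof}
We may assume that $t$ is large. Define $R$ by $RV_t(R)=1$. Put $G(z)=(z-A)\inv$, $F(z)=G(z)A\inv$ and $v_t=w_t\,g(t/K)$. The identity $zF(z)=A\inv+G(z)$ gives
\[
 \norm{F(z)}\leq\frac{CK(\abs{\Im z})}{1+\abs{z}},\qquad z\in\cl{\Omega_M}.
\]

\textit{Step 1: integration by parts.} Let $Y_j=2^jY_0$, $0\leq j\leq n$, where $Y_0\in[1,2)$ and $Y_n=R$. We show that
\begin{equation}\label{eq:U2}
 \norm{T(t)A\inv}\leq\frac CR+\frac{CK(R)}{R^2t^2}+C\sum_{j=0}^nv_t(Y_j),
\end{equation}
and that the middle term can be omitted if $M\equiv\infty$.

Let $\kappa\in C_c^\infty((-1,1))$ equal $1$ on $[-\frac12,\frac12]$. Extend $s\mapsto T(s)A\inv$ by zero to negative $s$. Its values at $t$ and $t+s$ differ by at most $C\abs{s}$ for all $s\in\R$. So (\ref{eq:parseval}), applied to each orbit, gives
\[
 T(t)A\inv=\frac1{2\pi}\int_\R e^{ity}F(iy)\kappa(y/R)\,dy+O(1/R).
\]
Let $\gamma$ be the staircase with $d=1/M(Y_0)$ on $[0,Y_0]$ and $d=1/M(Y_j)$ on $(Y_{j-1},Y_j]$. Let $\kt$ be as in (\ref{eq:kt}), with $m=1$ and $r=R$. Then $\kt=1$ for $\abs{y}\leq R/2$. By Green's formula we may replace the last integral by $-i\int_\gamma e^{tz}F(z)\kt(z)\,dz$, with an error of at most
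\[
 C\,\frac{K(R)}{R^2}\int_{-\infty}^0\abs{x}e^{tx}dx=\frac{CK(R)}{R^2t^2}.
\]
If $M\equiv\infty$, the contour is not moved and there is no error.

For $l\geq0$ put
\[
 P_l(z)=e^{tz}\sum_{k<l}\frac{k!}{t^{k+1}}G(z)^kF(z),\qquad E_l(z)=\frac{l!}{t^l}e^{tz}G(z)^lF(z).
\]
Since $(G^kF)'=-(k+1)G^{k+1}F$, we have $e^{tz}F=P_l'+E_l$. Let $\gamma_0$ be the central vertical segment of $\gamma$. For $j\geq1$ let $\gamma_j$ consist of the horizontal segments at $\abs{y}=Y_{j-1}$ and the vertical segments with $Y_{j-1}\leq\abs{y}\leq Y_j$. On $\gamma_j$ we take $l=l_j=\lfloor t/k_j\rfloor$, where $k_j=K(Y_j)$. By Stirling's formula,
\[
 l_j!\,(k_j/t)^{l_j}\leq Cg(t/k_j).
\]
Hence $\norm{E_{l_j}(z)}\leq Cv_t(Y_j)/(1+\abs{z})$ on $\gamma_j$, and this term contributes at most $Cv_t(Y_j)$.

We integrate the terms $P_{l_j}'\kt$ by parts. The sequence $k!(k_j/t)^k$ is non-increasing for $k\leq l_j$, so $\norm{P_{l_j}(z)}\leq C/(1+\abs{z})$ on $\gamma_j$. The integrals against $d\kt$ are supported in $\abs{y}\geq R/2$ and are therefore $O(1/R)$. There are no boundary terms at $\abs{y}=R$.

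The remaining boundary terms are $\pm(P_{l_{j-1}}-P_{l_j})(z)$ at the points $z=-1/M(Y_{j-1})\pm iY_{j-1}$, where $\norm{G(z)}\leq k_{j-1}$. Each has at most $t/k_{j-1}$ summands, so its norm is at most
\[
 Ce^{-t/M(Y_{j-1})}\,l_j!\,(k_{j-1}/t)^{l_j}\leq Ce^{-t/M(Y_j)}g(t/k_j)\leq Cv_t(Y_j).
\]
This proves (\ref{eq:U2}).

\textit{Step 2: conclusion.} If $M\equiv\infty$, then $v_t=V_t$, and Lemma \ref{lem:I}(a) finishes the proof. So let $M$ be finite, and let $S$ be as in (\ref{eq:RS}). Let $Y_*$ be the largest $Y\leq R$ with $K(Y)\leq t$. It tends to infinity with $t$.

Suppose first that $W_t(Y_*)\leq Y_*^{-2}$. Since $W_t(R)\geq1/R$, we have $Y_*<R$. Thus $K\geq t$, and hence $V_t\geq g(1)W_t$, on $[Y_*,\infty)$. Lemma \ref{lem:I}(b) gives $\rho_1(t)\leq C\rsg(t)$, and it remains to apply Theorem \ref{thm:main} to the orbits $T(\cdot)A\inv x$.

Suppose now that $W_t(Y_*)>Y_*^{-2}$. We claim that $K(R)\leq CtR$. This is clear if $Y_*=R$. Otherwise $K(Y_*)=t$, and since $W_t/K$ is non-decreasing,
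\[
 \frac{1}{g(1)R}\geq W_t(R)\geq\frac{K(R)}{t}W_t(Y_*)\geq\frac{K(R)}{tR^2}.
\]
So the middle term in (\ref{eq:U2}) is $O(1/R)$.

Next, if $Y\leq S$ is large and $K(Y)\leq t$, then $L(Y)\geq e^{N(Y)}$ and $t=L(Y)M(Y)\leq L(Y)^2$. Hence $w_t(Y)\leq L(Y)^2e^{-L(Y)}\leq Y^{-2}$. This shows first that $S<Y_*$, and then that $V_t(S)\leq w_t(S)\leq S^{-2}$. On $[S,\infty)$ we have $v_t\leq eV_t$. By both parts of Lemma \ref{lem:I},
\[
 \frac1R+\sum_jv_t(Y_j)\leq\frac1R+CV_t(S)\log S+e\sum_{Y_j\geq S}V_t(Y_j)\leq C\rsg(t).\qedhere
\]
\end{proof}

\begin{rem}
The failure of $c=1$ is not confined to bounded resolvents. In Theorem \ref{thm:BD} take $M(s)=\log(e\vee s)^\alpha$ with $\alpha>0$. The integral is then of order $e^{-u}$, and $\Mlog\inv(t)=e^{u_1}$, where
\[
 t/u^\alpha=u+\alpha\log u+\tfrac12\log(1+t/u^\alpha),\qquad t/u_1^\alpha=u_1+\alpha\log u_1 .
\]
Here $u\sim t^{1/(1+\alpha)}$ and $u_1-u=\frac{\log u}{2(1+\alpha)}+O(1)$. So the exact rate exceeds $1/\Mlog\inv(t)$ by a factor of order $t^{1/(2(1+\alpha)^2)}$.
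\end{rem}

\section{Optimality of Theorems \ref{thm:main} and \ref{thm:sg}}\label{sec:opt}

As in \cite{BoTo10,St17}, the Laplace transforms of our examples are Cauchy transforms of measures placed to the left of $\Omega_M$. As in \cite{DeSe19b,De24}, their building blocks have frequency about $Y$ and are concentrated within distance $1/Y$ of the time $t$. We build these blocks from products of the functions $\sinc s=\sin(s)/s$, a classical tool from the theory of quasi-analytic classes \cite[Section 1.3]{Ho90}. An extra factor imitates $e^{\lambda s}$ on an interval of adjustable length $\tau$. This factor is what produces the term $e^{-yM(y)}$ in (\ref{eq:rho}).

\begin{lem}\label{lem:packet}
Let $\Lambda,Y,t\geq1$, $\lambda>0$ and $\tau\geq1/\lambda$ satisfy
\begin{equation}\label{eq:type}
 \lambda\big(1+\log_+(t/\tau)\big)\leq\Lambda Y .
\end{equation}
Put $\Gamma=138\Lambda+6$, $\zeta=\zeta(\eta)=i\eta-\lambda$ and
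\[
 \beta(s)=\frac{\exp(-\lambda(s-t-\tau)_+)}{1+Y^2(s-t)^2}.
\]
Call $z\in\C$ \emph{near} $Y$ if $Y\leq\Im z\leq2\Gamma Y$, and \emph{far} otherwise. For far $z$ let
\[
 \Delta(z)=\dist(\Im z,[2Y,\Gamma Y])\geq Y\vee\tfrac12\abs{\Im z}.
\]
There is $\nu\in L^2(2Y,\Gamma Y)$ such that $p(s)=\int e^{s\zeta}\nu(\eta)\,d\eta$ satisfies $p(t)=1$ and the following holds. For all $s\geq0$, all integers $j,k\geq0$ and all far points $z_1,\dots,z_k$,
\begin{equation}\label{eq:packet}
 \Big|\int e^{s\zeta}\zeta^j\prod_{l=1}^k\frac1{z_l-\zeta}\,\nu(\eta)\,d\eta\Big|\leq CY^j\beta(s)\prod_{l=1}^k\frac1{\Delta(z_l)},
\end{equation}
where $C$ depends only on $\Lambda$ and $j$. In particular $\abs{p^{(j)}(s)}\leq CY^j\beta(s)$.
\end{lem}

\begin{proof}
For real $s,\sigma$ and $0\leq b\leq\frac12$ we have
\begin{gather}
 \abs{1+b\sin(s+i\sigma)}\leq1+b\sin s+b(e^{\abs{\sigma}}-1)\leq\exp(b\sin s+\abs{\sigma}),\label{eq:el1}\\
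 \abs{\sinc(s+i\sigma)}\leq e^{\abs{\sigma}}(1+s^2/3)^{-1/2}\leq\exp\big(\abs{\sigma}-\tfrac18\min\{s^2,1\}\big).\label{eq:el2}
\end{gather}
For the first inequality in (\ref{eq:el2}), use $\abs{\sin(s+i\sigma)}^2=\sin^2s+\sinh^2\sigma$ and $(1+s^2/3)\sin^2s\leq s^2$. They give
\[
 (1+s^2/3)\abs{\sin(s+i\sigma)}^2\leq s^2\cosh^2\sigma+\sinh^2\sigma\leq(s^2+\sigma^2)e^{2\abs{\sigma}}.
\]

Let $J\geq0$ be the least integer with $2^J\tau\geq t$. Put $n=\lceil2\lambda\tau\rceil$ and $n_j=\lceil32\lambda2^j\tau\rceil$, and define
\[
 \phi(s)=\Big(1+\frac{\lambda\tau}{n}\sin\frac s\tau\Big)^n\prod_{j=0}^J\Big(\sinc\frac{s}{2^j\tau}\Big)^{n_j}.
\]
Then $\phi(0)=1$. Since $\lambda\tau\geq1$, (\ref{eq:el1}) and (\ref{eq:el2}) yield
\[
 \log\abs{\phi(s+i\sigma)}\leq\Theta\abs{\sigma}+q(s),\qquad q(s)=\lambda\tau\sin\frac s\tau-4\lambda\sum_{j=0}^J\min\Big\{\frac{s^2}{2^j\tau},2^j\tau\Big\},
\]
where $\Theta=3\lambda+33\lambda(J+1)\leq69\Lambda Y$ by (\ref{eq:type}).

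Clearly $q\leq\lambda\tau$ on $\R$. We claim that $q(s)\leq\lambda s$ for $s\geq-2t$. For $s\geq0$ this is obvious. For $-\tau\leq s\leq0$ it follows from $\tau\sin(s/\tau)\leq s+s^2/\tau$ and the term $j=0$. For $-2t\leq s\leq-\tau$ choose $j\leq J$ with $2^j\tau\leq\abs{s}\leq2^{j+1}\tau$. Then $q(s)\leq\lambda\tau-4\lambda2^j\tau\leq-\lambda\abs{s}$.

Let $B=(69\Lambda+4)Y$ and
\[
 p(s)=e^{(iB-\lambda)(s-t)}\phi(s-t)\sinc^2\big(Y(s-t)\big).
\]
The product of the last two factors is square integrable on $\R$ and has exponential type at most $B-2Y$. Since $2B-2Y=\Gamma Y$, the Paley--Wiener theorem provides $\nu$. Moreover, for $s\geq-t$,
\[
 \abs{p(s+i\sigma)}\leq3\beta(s)H(\sigma),\qquad H(\sigma)=\exp\max\{-2Y\sigma,-\Gamma Y\sigma\}.
\]
As $\lambda\leq\Lambda Y$, the functions $\beta$ and $H$ change by bounded factors over distances $1/Y$. Cauchy's estimates thus give $\abs{p^{(j)}(s+i\sigma)}\leq CY^j\beta(s)H(\sigma)$ for $s\geq0$.

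Finally, for each far point $z$ we insert the formula
\[
 \frac1{z-\zeta}=\pm i\int_0^\infty e^{\mp i\sigma z}e^{\pm i\sigma\zeta}d\sigma,
\]
with the upper sign if $\Im z<Y$ and the lower sign if $\Im z>2\Gamma Y$. The integral in (\ref{eq:packet}) becomes a $k$-fold integral of values of $p^{(j)}$ on the line $s+i\R$. Now (\ref{eq:packet}) follows from $H(\sigma+\sigma')\leq H(\sigma)H(\sigma')$ and $\int_0^\infty e^{\pm\sigma\Im z}H(\pm\sigma)\,d\sigma=1/\Delta(z)$.
\end{proof}

\begin{thm}\label{thm:opt}
Let $m\geq1$, and let $M,K:\R_+\to(0,\infty)$ be continuous and non-decreasing.
\begin{enumerate}[(i)]
\item For every large $t$ there is $f\in\F_m(\C)$ with $\norm{f}_\F\leq1$ and $\abs{f(t)}\geq c\rho_m(t)$.
\item Every sequence of times tending to infinity has a subsequence $(t_n)$ for which some real-valued $f\in\F_m(\C)$ satisfies $\abs{f(t_n)}\geq\rho_m(t_n)$ for all $n$.
\end{enumerate}
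\end{thm}

\begin{proof}
Let $S\geq1$, and let $t\geq1$ be so large that $W_t(S)\leq S^{-2m}$. Let $R$ and $\Y$ be as in Lemma \ref{lem:I} for $V=W_t$. For $Y\in\Y$ put
\[
 \lambda=1/M(Y),\qquad\tau=\max\{M(Y),\,te^{-N(Y)}\}.
\]
Then (\ref{eq:type}) holds with $\Lambda=1+1/M(0)$. Also $\lambda\tau\leq1+L(Y)e^{-N(Y)}$, and therefore
\begin{equation}\label{eq:amp}
 W_t(Y)e^{\lambda(t+\tau)}\leq eK(Y).
\end{equation}
Let $p_Y$ be the function from Lemma \ref{lem:packet}, and put $f_t=\sum_{Y\in\Y}W_t(Y)p_Y$. By Lemma \ref{lem:I}, and because $\sum_YW_t(Y)Y^m\leq R^{-m}\sum_YY^m\leq2$,
\begin{equation}\label{eq:ft}
 f_t(t)\geq\tfrac14\rho_m(t),\qquad\abs{f_t(s)}\leq C\rho_m(t),\qquad\abs{f_t^{(j)}(s)}\leq\frac{C}{1+(s-t)^2}
\end{equation}
for $s\geq0$ and $j\leq m$.

The transform $\hat p_Y(z)=\int(z-\zeta)\inv\nu(\eta)\,d\eta$ is analytic off the segment $-\lambda+i[2Y,\Gamma Y]$. If $z$ is far, then $\abs{\hat p_Y(z)}\leq C/\Delta(z)$ by (\ref{eq:packet}). If $z\in\cl{D_M}$ is near $Y$, then $\Re z\geq-\lambda$. On this half-plane the Laplace integral of $p_Y$ converges uniformly and is bounded by
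\[
 C\int_0^\infty e^{\lambda s}\beta(s)\,ds\leq\frac{Ce^{\lambda(t+\tau)}}{Y}.
\]
So $\hat p_Y$ is analytic on $D_M$ and continuous on $\cl{D_M}$. Using (\ref{eq:amp}) and $W_t(Y)\leq Y^{-m}$, we obtain for $z\in\cl{\Omega_M}$
\begin{equation}\label{eq:hatp}
 (1+\abs{z})\,W_t(Y)\abs{\hat p_Y(z)}\leq CK(\abs{\Im z})\,1_{[Y,2\Gamma Y]}(\Im z)+CY^{-m}.
\end{equation}
Summed over any set of frequencies $Y\geq1$ whose consecutive ratios are at least $2$, the right side is at most $CK(\abs{\Im z})$. Hence $\norm{f_t}_\F\leq C$, and the choice $S=1$ proves (i).

For (ii), choose $t_n$ inductively from the given sequence. Construct $f_{t_1}$ with $S=1$ and $f_{t_n}$ with $S=2R(t_{n-1})$. Take $t_n\geq t_{n-1}+1$ so large that this is possible and that $\norm{f_{t_n}}_\infty\leq2^{-n}\rho_m(t_{n-1})/8$. Then choose signs $\varepsilon_n$ successively such that
\[
 \Big|\Re\sum_{j\leq n}\varepsilon_jf_{t_j}(t_n)\Big|\geq f_{t_n}(t_n).
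\]
The series $f=\sum_n\varepsilon_nf_{t_n}$ converges uniformly. By the estimate at far points, the series of Laplace transforms converges locally uniformly on $\cl{D_M}$. By (\ref{eq:ft}) and (\ref{eq:hatp}), $f\in\F_m(\C)$. This space is closed under complex conjugation, and $\abs{\Re f(t_n)}\geq\rho_m(t_n)/8$. So $8\Re f$ is as required.
\end{proof}

We turn to semigroups. Debruyne and Seifert \cite{DeSe19b} proved the lower bound $1/M_{K_1}\inv(t)$ along a sequence of times, for regularly growing $M,K$ with $M_{K_1}(s)=O(e^{\alpha s})$. Their resolvent estimate holds up to a constant factor and on a slightly smaller region. Since such losses affect the exact rate, we need (\ref{eq:res}) as it stands. We obtain it by a renorming of the kind familiar from the proof of the Hille--Yosida theorem.

\begin{thm}\label{thm:opt_sg}
Let $M,K:\R_+\to(0,\infty)$ be continuous and non-decreasing, where $M\equiv\infty$ is also allowed. There is a contraction $C_0$-semigroup $T$ on a separable reflexive Banach space whose generator $A$ satisfies (\ref{eq:res}) and $\norm{T(t)A\inv}\geq c\rsg(t)$ for all $t\geq0$.
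\end{thm}

\begin{proof}
We first construct a semigroup for one large time $t$.

\textit{Step 1: the packets.} Define $S$ by $SK(S)^2=t$. Then $S$ is large, and we may assume $S\geq1\vee K(0)\inv$. With $v=t/K(S)=SK(S)\geq SK(0)$ we have $V_t(S)\leq vg(v)\leq S^{-2}$. Let $R$ and $\Y$ be as in Lemma \ref{lem:I} for $V=V_t$ and $m=1$. For $Y\in\Y$ put
\[
 \lambda=\frac1{M(Y)}+\frac1{K(Y)},\qquad
 \tau=\begin{cases}\max\{1/\lambda,\ \frac12te^{-N(Y)}\}&\text{if }K(Y)\geq M(Y),\\ 1/\lambda&\text{if }K(Y)<M(Y).\end{cases}
\]
In the first case $\lambda\leq2/M(Y)$ and $\log_+(t/\tau)\leq N(Y)+1$. In the second case $\lambda\leq2/K(Y)$ and $\log_+(t/\tau)\leq\lambda t\leq2YK(Y)$. So (\ref{eq:type}) holds with $\Lambda=4+4/M(0)+2/K(0)$. In both cases $\lambda\tau\leq1+L(Y)e^{-N(Y)}$, whence
\begin{equation}\label{eq:amp2}
 V_t(Y)e^{\lambda(t+\tau)}\leq eK(Y)\big(1+t/K(Y)\big)^{1/2}.
\end{equation}
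Let $\zeta_Y$ and $\nu_Y$ be as in Lemma \ref{lem:packet}.

Consider the Hilbert space $E=\bigoplus_{Y\in\Y}L^2(2Y,\Gamma Y)$. Let $A_0$ be the bounded operator which multiplies the $Y$-th component by $\zeta_Y$. Define $\ell\in E^*$ and $u\in E$ by
\[
 \ell(x)=\sum_Y\int x_Y(\eta)\,d\eta,\qquad u=\big(V_t(Y)\zeta_Y\nu_Y\big)_{Y\in\Y}.
\]
By Lemma \ref{lem:I}(b),
\begin{equation}\label{eq:low}
 \ell(e^{tA_0}A_0\inv u)=\sum_YV_t(Y)\geq\tfrac14\rsg(t).
\end{equation}

Let $z\in\cl{\Omega_M}$. If $z$ is near $Y$, then $\Re(z-\zeta_Y)\geq1/K(Y)\geq1/K(\abs{\Im z})$. If $z$ is far, then $\abs{z-\zeta_Y}\geq Y\geq1/K(0)$. Hence all operators
\[
 Q=e^{\theta A_0}\prod_{l=1}^k\frac{(z_l-A_0)\inv}{K(\abs{\Im z_l})},\qquad\theta\geq0,\ k\geq0,\ z_l\in\cl{\Omega_M},
\]
are contractions on $E$. They form a set $\mathcal Q$ which is closed under multiplication.

\textit{Step 2: $\abs{\ell(Qu)}\leq C$ for all $Q\in\mathcal Q$.} Fix $Y\in\Y$ and write $K$ for $K(Y)$. Suppose that exactly $q$ of the points $z_l$ are near $Y$. For these we use the formula $(z_l-\zeta_Y)\inv=\int_0^\infty e^{-sz_l}e^{s\zeta_Y}ds$, in which $\abs{e^{-sz_l}}\leq e^{s/M(Y)}$. For the others we use (\ref{eq:packet}) with $j=1$. The $Y$-th term of $\ell(Qu)$ is then bounded by
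\begin{equation}\label{eq:block}
 CYV_t(Y)\,b_q\,(K(0)Y)^{-(k-q)},
\end{equation}
where $b_0=1$ and
\[
 b_q=K^{-q}\int_0^\infty\frac{s^{q-1}}{(q-1)!}e^{s/M(Y)}\beta(\theta+s)\,ds,\qquad q\geq1 .
\]
By Stirling's formula, $v^{q-1}e^{-v}/(q-1)!\leq C(1+v)^{-1/2}$ for all $v\geq0$ and $q\geq1$. Moreover $e^{-\lambda\theta}\leq(1+\theta/K)^{-1/2}$. Substituting $s$ for $\theta+s$, we obtain
\[
 b_q\leq\frac{Ce^{\lambda(t+\tau)}}{K}\int_0^\infty\frac{(1+s/K)^{-1/2}}{1+Y^2(s-t)^2}\,ds\leq\frac{Ce^{\lambda(t+\tau)}}{KY(1+t/K)^{1/2}}.
\]
For the last inequality, split the integral at $t/2$ and use $Yt\geq1$ and $\int_0^t(1+s/K)^{-1/2}ds\leq2t(1+t/K)^{-1/2}$. By (\ref{eq:amp2}), and since $YV_t(Y)\leq1$, the expression (\ref{eq:block}) is at most $C(K(0)Y)^{-(k-q)}$ for every $q\geq0$.

If $k\geq1$, the point $z_1$ is near at most $C$ of the frequencies $Y$, and each of these contributes at most $C$. Every other frequency has $q<k$ and contributes at most $C/Y$. So the sum is bounded. If $k=0$, the sum is at most $C\sum_YYV_t(Y)\leq C\sum_YY/R\leq C$.

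\textit{Step 3: renorming.} The formula
\[
 \norm{x}_*=\sup_{Q\in\mathcal Q}\abs{\ell(Qx)}+\frac{\norm{x}_E}{\norm{u}_E}
\]
defines an equivalent norm on $E$, in which every $Q\in\mathcal Q$ is a contraction. Thus $A_0$ generates a contraction semigroup on $X_t=(E,\norm{\cdot}_*)$ and satisfies (\ref{eq:res}) there. By Step 2, $\norm{u}_*\leq C$. By (\ref{eq:low}), the norm of $e^{tA_0}A_0\inv$ on $X_t$ is at least $c\rsg(t)$.

Finally, let $X$ be the $\ell^2$-sum of the spaces $X_n$ over all large integers $n$, and let $T$ be the direct sum of the corresponding semigroups. Then $X$ is separable and reflexive, and $T$ is a contraction $C_0$-semigroup whose generator $A$ satisfies (\ref{eq:res}). We have $\norm{T(n)A\inv}\geq c\rsg(n)$ for all large $n$. The function $\norm{T(t)A\inv}$ is non-increasing, and $V_{t+s}\geq cV_t$ for $0\leq s\leq1$. As $\rsg\leq1$, the estimate extends to all $t\geq0$.
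\end{proof}

\end{document}
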